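\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\PW}{\mathrm{PW}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Frame bound, spectral gap and Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large a gap in the spectrum of a Fourier frame can be, given the frame bounds $A\le B$. For every convex body in $\R^d$ and every convex shape of the gap, the largest gap has size $\frac1{4\pi\gamma}\log\frac BA+O(\log\log\frac BA)$, where $\gamma$ is the value of an extremal problem for plurisubharmonic functions. This answers a question of Lu \cite{Lu25} and gives the sharp form, for convex bodies, of a theorem of Iosevich and Pedersen \cite{IP00}. When the body is symmetric and gaps are measured in the polar norm, we prove that $1/\gamma$ is comparable, with absolute constants, to the norm of the Hilbert transform with values in that normed space. Spectral gaps in high dimension are therefore governed by the UMD property. We also show that the ellipsoids are exactly the bodies with the asymptotically smallest gaps.
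\end{abstract}

\maketitle

\section{Introduction}

\subsection{Frame and spectral gap}
Let $\Omega\subset\R^d$ have finite positive measure $|\Omega|$, and write $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$. A countable set $\Lambda\subset\R^d$ is a \textit{frame-spectrum} of $\Omega$ with \textit{frame bounds} $0<A\le B<\infty$ if
\[
A\|f\|_2^2\le\sum_{\lambda\in\Lambda}|\widehat f(\lambda)|^2\le B\|f\|_2^2,\qquad\forall\,f\in L^2(\Omega).
\]
The notion goes back to Duffin and Schaeffer \cite{DS52}. By Landau's theorem \cite{Lan67}, the lower Beurling density of $\Lambda$ is at least $|\Omega|$. So the gaps of $\Lambda$ are bounded, but the theorem gives no bound for them. Estimates of gaps are the tool with which Lu \cite{Lu25} proved that the Plus space has no exponential orthogonal basis, and that paper asks for the exact relation between gaps and frame bounds.

\medskip
\noindent\textbf{(Q1): What is the largest gap that a frame-spectrum with bounds $A$ and $B$ can have?}
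\medskip

The following two estimates are the closest earlier results; see also \cite{IK06}.

\begin{thmA}[\cite{Lu25}]
Consecutive points of a frame-spectrum of $[0,1]$ with bounds $A,B$ are at distance at most $\pi^2B/A+2$.
\end{thmA}

\begin{thmB}[\cite{IP00}]
Let $\Omega\subset\R^d$ be a bounded domain whose boundary has finite upper Minkowski content in some dimension $\alpha<d$. Then a frame-spectrum of $\Omega$ with bounds $A,B$ meets every cube of side $C_\Omega(B/A)^{1/(d-\alpha)}$.
\end{thmB}

For a convex set both estimates are linear in $B/A$. The exponential concentration of prolate spheroidal functions shows that the true order is logarithmic. The exact rate of concentration was found by Fuchs \cite{Fuc64} for intervals and by Slepian \cite{Sle64} for balls, by means of differential equations special to these sets. We answer \textbf{(Q1)} asymptotically for all convex bodies.

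By a \textit{convex body} we mean a nonempty bounded open convex set. Let $\Omega$ and $U$ be convex bodies, the second being the shape of the gap, and let $h(y)=\sup_{a\in\Omega}a\cdot y$ be the support function of $\Omega$.

\begin{de}
For $\kappa\ge1$, the \emph{maximal spectral gap} $G_{\Omega,U}(\kappa)$ is the supremum of all $R>0$ such that some frame-spectrum of $\Omega$ with $B/A\le\kappa$ misses a translate of $RU$.

Let $\PP(\Omega,U)$ be the class of plurisubharmonic functions $u$ on $\C^d$ such that
\[
\sup_{x,y\in\R^d}\big(u(x+iy)-h(y)\big)<\infty\quad\text{and}\quad u\le0\ \text{ on }\R^d\setminus U .
\]
The \emph{gap constant} is $\gamma(\Omega,U)=\sup\{u(x):u\in\PP(\Omega,U),\ x\in\R^d\}$.
\end{de}

\begin{thm}\label{thm1}
For all convex bodies $\Omega,U\subset\R^d$ we have $0<\gamma(\Omega,U)<\infty$ and
\[
G_{\Omega,U}(\kappa)=\frac{\log\kappa}{4\pi\gamma(\Omega,U)}+O(\log\log\kappa),\qquad\kappa\to\infty .
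\]
\end{thm}

For round gaps the constant is explicit.

\begin{cor}\label{cor1}
If $\Omega=-\Omega$ and $U$ is the Euclidean unit ball, then $\gamma(\Omega,U)$ is the inradius of $\Omega$. In particular, the supremum of the lengths of gaps of frame-spectra of $[0,1]$ with $B/A\le\kappa$ is $\frac1\pi\log\kappa+O(\log\log\kappa)$.
\end{cor}

The proof also extends the exponential rates of Fuchs and Slepian to all pairs of convex bodies. Let $K(R)$ be the least constant such that
\begin{equation}\label{eqK}
\|f\|_2^2\le K(R)\int_{\R^d\setminus RU}|\widehat f(\xi)|^2d\xi,\qquad\forall\,f\in L^2(\Omega).
\end{equation}
Thus $1-1/K(R)$ is the top eigenvalue of the time-frequency limiting operator of $\Omega$ and $RU$.

\begin{cor}\label{cor2}
As $R\to\infty$, $\log K(R)=4\pi\gamma(\Omega,U)R+O(\log R)$.
\end{cor}

\subsection{Dimension and Hilbert transform}
Suppose now that $\Omega=-\Omega$. Then $\|y\|=h(y)$ is a norm on the frequency space, and its open unit ball is the polar body $\Omega^\circ$. Measuring gaps in this norm makes the problem invariant under linear maps. We write $G_\Omega=G_{\Omega,\Omega^\circ}$ and $\gamma(\Omega)=\gamma(\Omega,\Omega^\circ)$.

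\medskip
\noindent\textbf{(Q2): How does $G_\Omega$ depend on the dimension and on the shape of $\Omega$?}
\medskip

For lattices, and hence for $\kappa=1$, this is the transference problem of the geometry of numbers. Banaszczyk \cite{Ban96} proved that a lattice whose dual lattice packs $\Omega$ has no gap larger than $Cd\log(2d)\,\Omega^\circ$. For large $\kappa$ a different invariant appears. Let $X=(\R^d,\|\cdot\|)$, let $H$ be the Hilbert transform on the circle $\T$, and put
\[
\beta(\Omega)=\|H\|_{L^2(\T;X)\to L^2(\T;X)} .
\]
By the theorems of Burkholder \cite{Bur83} and Bourgain \cite{Bou83}, the boundedness of $H$ characterizes the Banach spaces with unconditional martingale differences (UMD). John's theorem gives $1\le\beta(\Omega)\le\sqrt d$. Our main result is the following.

\begin{thm}\label{thm2}
There are absolute constants $c,C>0$ such that for every $d\ge1$, every convex body $\Omega=-\Omega\subset\R^d$ and every $\kappa\ge1$,
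\begin{equation}\label{eqgb}
c\,\beta(\Omega)\le\frac1{\gamma(\Omega)}\le C\beta(\Omega)
\end{equation}
and
\begin{equation}\label{eqmain}
c\big(d+\beta(\Omega)\log\kappa\big)\le G_\Omega(\kappa)\le C\beta(\Omega)\big(d+\log\kappa\big).
\end{equation}
In particular, $G_\Omega(\kappa)$ is comparable to $\beta(\Omega)\log\kappa$ whenever $\kappa\ge e^d$.
\end{thm}

We use $\asymp$ for comparability with constants independent of $d$ and $\kappa$. The classical values of $\beta$ (see \cite{HNVW16}) give the following examples.
\begin{itemize}
\item For the unit ball of $\ell_p^d$ with fixed $1<p<\infty$, $\beta$ is bounded in $d$. So $G_\Omega(\kappa)\asymp d+\log\kappa$ for all $\kappa\ge1$.
\item For the cube and the cross-polytope, $\beta\asymp\log(2d)$. So $G_\Omega(\kappa)\asymp\log(2d)\log\kappa$ for $\kappa\ge e^d$.
\item By \cite{Qiu12} and \cite{Bou83}, there are bodies for which $\beta$ grows like a positive power of $d$.
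\end{itemize}
A frame-spectrum of a set is a frame-spectrum of each subset of positive measure, with the same bounds. So the case of the ball also improves Theorem B, with no condition on the boundary: if a set contains a Euclidean ball of radius $r$, then its frame-spectra meet every Euclidean ball of radius $C(d+\log\frac BA)/r$.

The extremal bodies can be identified exactly.

\begin{thm}\label{thm3}
Let $\Omega=-\Omega$ be a convex body. Then
\[
\lim_{\kappa\to\infty}\frac{G_\Omega(\kappa)}{\log\kappa}\ge\frac1{4\pi},
\]
and equality holds if and only if $\Omega$ is an ellipsoid.
\end{thm}

\begin{re}
For $\kappa<e^d$ and large $\beta(\Omega)$, the two sides of \eqref{eqmain} do not match, and we do not close this gap. Proposition \ref{prop-small} shows that $G_\Omega(\kappa)\le Cd\log(2d)\log(2\kappa)$ for every symmetric $\Omega$. So for bounded $\kappa$ the order of $G_\Omega(\kappa)$ lies between $d$ and $d\log(2d)$, whatever the value of $\beta(\Omega)$.
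\end{re}

Several of our tools come from earlier work. Extremal majorants of the kind that define $\gamma$ were studied by Levin \cite{Lev89}. The use of H\"ormander's theorem in Lemma \ref{lem-peak} is modelled on Nazarov's proof of the Bourgain--Milman inequality \cite{Naz12}. The duality between inequalities for the Hilbert transform and plurisubharmonic minorants is due to Cole (see \cite{Gam78}), and was developed for Banach spaces in \cite{OY21}. Theorem \ref{thm3} is an analogue of Burkholder's characterization of Hilbert space by biconvex functions \cite{Bur81}. To our knowledge, the connection of the Hilbert transform with Fourier frames proved here is new.

Section 2 contains the construction of frames with large gaps and the matching obstruction, from which Theorem \ref{thm1} and its corollaries follow. In Section 3 we compare $\gamma$ with the Hilbert transform and prove Theorem \ref{thm2}. Theorem \ref{thm3} is proved in Section 4.

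\section{Proof of Theorem \ref{thm1}}
In this section we estimate the maximal gap from both sides. We keep track of the dimension, because the same estimates are needed in Section 3.

Translating $\Omega$, $U$ or $\Lambda$ changes neither the frame bounds nor $\gamma=\gamma(\Omega,U)$. So we assume that $0\in\Omega\cap U$, and we consider only gaps of the form $RU$. We write $z=x+iy$, and $z\cdot z'$ is the bilinear product on $\C^d$. Let $D$ be the closed convex hull of $\Omega\cup(-\Omega)$ and put
\[
\|z\|=\max_{a\in D}|a\cdot z|,\qquad z\in\C^d .
\]
This is a complex norm with $\|x\|,\|y\|\le\|z\|$. Distances are taken in this norm, and $|z|$ is the Euclidean norm. Let $\rho\ge1$ be the least number such that $h(y)\le\|y\|\le\rho h(y)$ on $\R^d$. If $\Omega$ is symmetric, then $\rho=1$.

Let $\PW_\Omega=\{\widehat f:f\in L^2(\Omega)\}$. A function is \textit{band-limited to} a compact set if it is the Fourier transform of a distribution supported there. Square roots have nonnegative real part, and
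\[
d\omega(t)=\frac{dt}{\pi(1+t^2)}
\]
is the harmonic measure of the upper half-plane at $i$.

\begin{lem}\label{lem-basic}
Let $u\in\PP(\Omega,U)$ and $m=\sup_{\R^d}u^+$.
\begin{enumerate}
\item We have $u(x+iy)\le h(y)+\int u^+(x+ty)\,d\omega(t)\le\|y\|+m$. If $\operatorname{dist}(x,U)\ge\delta>0$, then
\[
u(x+iy)\le\|y\|+\frac{2m\|y\|}{\pi\delta}.
\]
\item If $x,v\in\R^d$ and $x+tv\notin U$ for all real $t$ with $|t|\ge1$, then
\[
u(x+\zeta v)\le\|v\|\Re\sqrt{1-\zeta^2},\qquad\forall\,\zeta\in\C .
\]
\item If $\Omega$ and $U$ are both the Euclidean unit ball, then $u_*(z)=\Re\sqrt{1-z\cdot z}$ belongs to $\PP(\Omega,U)$.
\end{enumerate}
Consequently $0<\gamma<\infty$.
\end{lem}

\begin{proof}
(1) The function $u(x+\zeta y)-h(y)\Im\zeta$ is subharmonic and bounded above in the upper half-plane. So its value at $i$ is at most the Poisson integral of its boundary values. If $\operatorname{dist}(x,U)\ge\delta$, then $u^+(x+ty)=0$ for $|t|\|y\|<\delta$. The remaining $t$ have $\omega$-measure at most $2\|y\|/(\pi\delta)$.

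(2) The function $\Re\sqrt{1-\zeta^2}$ is harmonic off the slits $\{t\in\R:|t|\ge1\}$, vanishes on them, and equals $|\Im\zeta|+O(1)$. So the difference of the two sides is subharmonic off the slits, bounded above, and nonpositive on the slits. The maximum principle applies.

(3) The function $\Re\sqrt\zeta=\big((|\zeta|+\Re\zeta)/2\big)^{1/2}$ is subharmonic on $\C$, so $u_*$ is plurisubharmonic. Since $|1-z\cdot z|\le1+|x|^2+|y|^2$, we get $u_*(z)\le\sqrt{1+|y|^2}$. Also $u_*(x)=0$ for $|x|\ge1$.

Finally, $U$ is bounded, so (2) gives $\gamma<\infty$. Both $\Omega$ and $U$ contain balls centered at $0$, so a rescaled copy of $u_*$ gives $\gamma>0$.
\end{proof}

We first construct frames with large gaps.

\begin{prop}\label{prop-exist}
Let $R>0$ and let $K(R)$ be as in \eqref{eqK}.
\begin{enumerate}
\item $K(R)\le1+(R+1)^de^{4\pi\gamma(R+1)}$.
\item If $U=-U$, then $K(R)\le1+e^{8\pi\gamma R}$.
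\item For every $\kappa>K(R)$ there is a frame-spectrum of $\Omega$ with $B/A\le\kappa$ that misses $RU$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $0\ne F\in\PW_\Omega$. Since $F$ is entire, $\epsilon=\|F\|_{L^2(\R^d\setminus RU)}$ is positive. For $s>0$ put
\[
u(z)=\frac12\log\int_{sU}|F(z-\eta)|^2d\eta .
\]
This is the logarithm of the norm of a holomorphic map into a Hilbert space, so it is plurisubharmonic. By Plancherel's theorem, $u(x+iy)\le\log\|F\|_2+2\pi h(y)$. If $x\in\R^d\setminus(R+s)U$, then $x-sU$ misses $RU$, so $u(x)\le\log\epsilon$. Hence
\[
z\mapsto\frac{u((R+s)z)-\log\epsilon}{2\pi(R+s)}
\]
belongs to $\PP(\Omega,U)$. By the definition of $\gamma$,
\begin{equation}\label{eqwindow}
\int_{x-sU}|F|^2\le\epsilon^2e^{4\pi\gamma(R+s)},\qquad\forall\,x\in\R^d .
\end{equation}
Taking $s=R$ and $x=0$ gives (2). For (1), take $s=1$ and integrate \eqref{eqwindow} over $x\in(R+1)U$. Each $\xi\in RU$ lies in $x-U$ for all $x\in\xi+U\subset(R+1)U$. Therefore $\int_{RU}|F|^2\le(R+1)^d\epsilon^2e^{4\pi\gamma(R+1)}$.

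For (3), let $\Lambda=\delta\Z^d\setminus RU$, with $\delta$ so small that $\Omega$ lies in a coordinate cube of side $1/\delta$. For $F\in\PW_\Omega$ with $\|F\|_2=1$, Parseval's identity gives
\[
\delta^d\sum_{\lambda\in\Lambda}|F(\lambda)|^2=1-\delta^d\sum_{\lambda\in\delta\Z^d\cap RU}|F(\lambda)|^2 .
\]
These functions $|F|^2$ are uniformly bounded and uniformly Lipschitz. So the last Riemann sum tends to $\int_{RU}|F|^2\le1-1/K(R)$ as $\delta\to0$, uniformly in $F$. For small $\delta$ the left side therefore lies in $[1/\kappa,1]$.
\end{proof}

For the opposite estimate we must turn a plurisubharmonic function into an entire function.

\begin{lem}\label{lem-peak}
Let $u$ be plurisubharmonic on $\C^d$, with $u(0)>-\infty$ and $u(x+iy)\le2\pi th(y)+O(1)$ for some $t>0$. Let $0<r\le s$. Then there is an entire function $F$ with $F(0)=1$, band-limited to $\big(t+\frac{\rho(d+2)}{2\pi s}\big)\overline\Omega$, such that
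\[
|F(x)|\le C_0^d\Big(\frac sr\Big)^{d+1}\exp\Big(\max_{\|z'\|\le2r}u(x+z')-u(0)\Big),\qquad\forall\,x\in\R^d .
\]
Here $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Replacing $u(z)$ by $u(sz)$, we may assume that $s=1$. The statement is invariant under linear changes of variables. By John's theorem we may therefore assume that $|x|\le\|x\|\le\sqrt d|x|$ on $\R^d$ and $|z|/\sqrt2\le\|z\|\le\sqrt d|z|$ on $\C^d$. Put $\mathcal B=\{z\in\C^d:\|z\|\le r\}$ and
\[
u_1(z)=\max_{z+\mathcal B}u,\qquad u_2(z)=\max_{z+2\mathcal B}u,\qquad\psi(z)=\max_{a\in D}\log|\sin(a\cdot z)| .
\]
These functions are plurisubharmonic. We have $u_1\ge u(0)$ on $\mathcal B$ and $u_2\ge u(0)$ on $2\mathcal B$. Moreover,
\[
\psi(z)\le\|y\|\ \text{ on }\C^d,\qquad\tfrac12\|z\|\le e^{\psi(z)}\le2\|z\|\ \text{ for }\|z\|\le1 .
\]
Let $\varphi=2u_1+2d\psi$ and $\chi(z)=\min\{1,(2-2\|z\|/r)^+\}$. The form $\bar\partial\chi$ is supported where $r/2\le\|z\|\le r$, and $|\bar\partial\chi|\le2\sqrt d/r$.

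H\"ormander's theorem \cite[Theorem 4.4.2]{Hor90} states that for every plurisubharmonic $\varphi$ on $\C^d$ and every $\bar\partial$-closed $(0,1)$-form $g$ with $\int|g|^2e^{-\varphi}<\infty$, there is a solution of $\bar\partial v=g$ with $\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\varphi}$. For $g=\bar\partial\chi$ we obtain
\begin{equation}\label{eqhor}
\int_{\C^d}\frac{|v|^2e^{-\varphi}}{(1+|z|^2)^2}\le\frac{4d}{r^2}\Big(\frac4r\Big)^{2d}e^{-2u(0)}|\mathcal B| .
\end{equation}
The function $F_0=\chi-v$ is entire. Near the origin $v$ is holomorphic, and $e^{-\varphi}$ is at least a constant multiple of the non-integrable function $|z|^{-2d}$. Hence $v(0)=0$ and $F_0(0)=1$.

Since $\mathcal B$ is invariant under multiplication by unimodular numbers, $|F_0(z)|^2$ is at most the mean of $|F_0|^2\le2\chi^2+2|v|^2$ over $z+\mathcal B$. The function $\chi$ contributes only when $z\in2\mathcal B$, and there $u_2(z)\ge u(0)$. For $z'\in z+\mathcal B$ we have
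\[
\varphi(z')\le2u_2(z)+2d(\|y\|+1),\qquad1+|z'|^2\le5(1+|z|^2).
\]
So \eqref{eqhor} gives, with an absolute constant $C$,
\[
|F_0(z)|\le C^dr^{-d-1}(1+|z|^2)\exp\big(u_2(z)-u(0)+d\|y\|\big),\qquad\forall\,z\in\C^d .
\]
Finally, put
\[
F(z)=F_0(z)\Big(\frac{\sin\sqrt{z\cdot z}}{\sqrt{z\cdot z}}\Big)^2 .
\]
The new factor is entire. It is at most $2/(1+|x|^2)$ on $\R^d$, which gives the stated bound. On $\C^d$ its modulus is at most $e^{2|y|}\le e^{2\|y\|}$, so
\[
|F(z)|\le C_{u,r,d}(1+|z|^2)\exp\big((2\pi t+\rho(d+2))h(y)\big).
\]
The Paley--Wiener--Schwartz theorem shows that $F$ is band-limited as claimed.
\end{proof}

\begin{prop}\label{prop-obstr}
Let $R,\delta,\theta>0$ and $0<r\le s$, and suppose that
\[
t:=1-\theta-\frac{\rho(d+2)}{2\pi s}>0 .
\]
Let $\Lambda$ be a frame-spectrum of $\Omega$ with bounds $A,B$ and $\operatorname{dist}(\Lambda,RU)\ge\delta+2r$. Then
\[
\log\frac BA\ge4\pi t\gamma R-8\pi r-\frac{16\gamma rR}\delta-d\log\frac{C_0^2}\theta-2(d+1)\log\frac sr .
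\]
\end{prop}

\begin{proof}
Take $u_0\in\PP(\Omega,U)$ with $m=\sup_{\R^d}u_0>0$. By upper semicontinuity the supremum is attained at some $x_0\in U$. Apply Lemma \ref{lem-peak} to
\[
u(z)=2\pi tR\,u_0(x_0+z/R).
\]
The resulting function $F$ is bounded on $\R^d$ and band-limited to $(1-\theta)\overline\Omega$.

Let $\lambda\in\Lambda$ and $\|z'\|\le2r$. The real part of $(\lambda+z')/R$ is at distance at least $\delta/R$ from $U$, and its imaginary part has norm at most $2r/R$. By Lemma \ref{lem-basic}(1),
\[
u(\lambda-Rx_0+z')\le4\pi r+8mrR/\delta .
\]
Since $u(0)=2\pi tmR$, it follows that
\[
M:=\sup_{\lambda\in\Lambda}|F(\lambda-Rx_0)|\le C_0^d\Big(\frac sr\Big)^{d+1}\exp\Big(4\pi r+\frac{8mrR}\delta-2\pi tmR\Big).
\]

Let $F_1$ be the Fourier transform of $\mathbf 1_{\theta\Omega}$, so that $F_1(0)=\|F_1\|_2^2=\theta^d|\Omega|$. Both $F_1$ and $FF_1$ belong to $\PW_\Omega$, and so do their translates. We use the lower frame bound for $FF_1$ and the upper frame bound for $F_1$:
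\[
A\|FF_1\|_2^2\le\sum_{\lambda\in\Lambda}|(FF_1)(\lambda-Rx_0)|^2\le M^2B\theta^d|\Omega| .
\]
By the Cauchy--Schwarz inequality, $\|FF_1\|_2^2\ge|F(0)F_1(0)|^2/|\Omega|=\theta^{2d}|\Omega|$. Hence $B/A\ge\theta^dM^{-2}$. Letting $m\to\gamma$ finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1} and Corollary \ref{cor2}}]
Here the implied constants depend on $\Omega$ and $U$. Fix $a>0$ such that $aU$ contains $\{x\in\R^d:\|x\|<3\}$. Let $R$ be large, and let $\Lambda$ be a frame-spectrum that misses $(R+a)U=RU+aU$. Then $\operatorname{dist}(\Lambda,RU)\ge3$. Proposition \ref{prop-obstr} with $\delta=1$, $s=R$ and $r=\theta=1/R$ gives
\begin{equation}\label{eqsharp}
\log\frac BA\ge4\pi\gamma R-O(\log R).
\end{equation}
This is the upper bound for $G_{\Omega,U}(\kappa)$. The lower bound follows from parts (1) and (3) of Proposition \ref{prop-exist}.

Part (1) of that proposition also gives the upper bound in Corollary \ref{cor2}. Part (3) and \eqref{eqsharp} give the lower bound.
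\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor1}}]
The inradius is $r_\Omega=\min_{|v|=1}h(v)$. Let the minimum be attained at $v$. The function $r_\Omega u_*$ belongs to $\PP(\Omega,U)$, so $\gamma\ge r_\Omega$. Every real point has the form $x+tv$ with $x\perp v$, and Lemma \ref{lem-basic}(2) applies to this line. So $\gamma\le r_\Omega$.

For $\Omega=(-\frac12,\frac12)$ and $U=(-1,1)$ we get $\gamma=\frac12$, and the gap $RU$ has length $2R$.
\end{proof}

\section{The estimation of the gap by the Hilbert transform}
In this section we prove Theorem \ref{thm2}. From now on $\Omega=-\Omega$ and $U=\Omega^\circ$, so that $\rho=1$. We write $\gamma=\gamma(\Omega)$, $\beta=\beta(\Omega)$ and $\PP=\PP(\Omega,\Omega^\circ)$. The letters $c,C$ denote positive absolute constants.

Lemma \ref{lem-basic}(2), applied to lines through the origin, gives
\begin{equation}\label{eqreal}
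u(x)\le q(\|x\|^2)\quad\text{for }u\in\PP,\ x\in\R^d,\qquad\text{where }q(\tau)=\sqrt{(1-\tau)^+}.
\end{equation}
In particular $\gamma\le1$.

Give $\T$ its normalized measure. Let $w$ be the least constant such that
\begin{equation}\label{eqweak}
\big|\{\|Hg\|>1\}\big|\le w\int_\T\|g\|
\end{equation}
for all $X$-valued trigonometric polynomials $g$. By density, \eqref{eqweak} then holds on $L^1(\T;X)$. The next lemma is standard Calder\'on--Zygmund theory. We recall the argument to show that the constants do not depend on $X$.

\begin{lem}\label{lem-cz}
$c\beta\le w\le C\beta$.
\end{lem}

\begin{proof}
The Calder\'on--Zygmund decomposition of $g$ at height $a$ gives
\[
|\{\|Hg\|>1\}|\le C(\beta^2a+a^{-1}+1)\int\|g\| .
\]
Taking $a=1/\beta$ proves $w\le C\beta$.

Conversely, $w\ge c$, because $X$ contains a line. Let $Mg$ be the Hardy--Littlewood maximal function of $\|g\|$, and let $I$ be an arc containing a point $\vartheta$. By \eqref{eqweak} and Kolmogorov's inequality, the mean of $\|H(g\mathbf 1_{3I})\|^{1/2}$ over $I$ is at most $C(wMg(\vartheta))^{1/2}$. By the smoothness of the kernel, $H(g\mathbf 1_{\T\setminus3I})$ oscillates on $I$ by at most $CMg(\vartheta)$. So the scalar function $\phi=\|Hg\|^{1/2}$ has sharp maximal function $\phi^\#\le C(wMg)^{1/2}$. Kolmogorov's inequality also gives $\|\phi\|_1\le C(w\int\|g\|)^{1/2}$. The Fefferman--Stein inequality $\|\phi\|_4\le C(\|\phi^\#\|_4+\|\phi\|_1)$ and the maximal theorem now yield
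\[
\|Hg\|_{L^2(\T;X)}=\|\phi\|_4^2\le Cw\|g\|_{L^2(\T;X)} .\qedhere
\]
\end{proof}

\begin{prop}\label{prop-weak}
$\dfrac1{2w}\le\gamma\le\dfrac{12}w$.
\end{prop}

\begin{proof}
Recall that the polynomial maps $f:\C\to\C^d$ with $f(0)=0$ are those with boundary values $-Hg+ig$, where $g$ is an $X$-valued trigonometric polynomial of mean zero.

We first prove the upper bound. Let $u\in\PP$ attain $m=\sup_{\R^d}u\in(0,1]$ at $x_0\in U$. Let $g$ be a trigonometric polynomial and $g_0=g-\int g$. By the submean inequality,
\[
m=u(x_0)\le\int_\T u(x_0-Hg+ig_0).
\]
By Lemma \ref{lem-basic}(1), the integrand is everywhere at most $\|g_0\|+m$. Where $\|Hg\|>3$, the point $x_0-Hg$ is at distance at least $1$ from $U$, so the integrand is at most $2\|g_0\|$. Hence
\[
m\,|\{\|Hg\|>3\}|\le2\int\|g_0\|\le4\int\|g\| .
\]
Replacing $g$ by $3g$ gives $w\le12/m$.

For the lower bound, put
\[
\chi(x)=\min\{1,(2\|x\|-1)^+\},\qquad\Phi(x+iy)=2w\|y\|-\chi(x),
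\]
and
\[
u(z)=\inf\Big\{\int_\T\Phi\circ f:\ f:\C\to\C^d\text{ a polynomial map},\ f(0)=z\Big\}.
\]
Poletsky's theorem \cite{Pol91} states that this infimum, taken over all analytic discs, is plurisubharmonic whenever $\Phi$ is upper semicontinuous. Polynomial discs give the same infimum here because $\Phi$ is continuous.

Constant discs show that $u\le\Phi$. Since $\chi=1$ outside $U$, the function $(u+1)/(2w)$ belongs to $\PP$. For a disc $f=-Hg+ig$ with $f(0)=0$, \eqref{eqweak} gives
\[
\int_\T\Phi\circ f\ge2w\int\|g\|-\big|\{\|Hg\|>\tfrac12\}\big|\ge0 .
\]
So $u(0)\ge0$, and therefore $\gamma\ge1/(2w)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
The inequalities \eqref{eqgb} follow from Lemma \ref{lem-cz} and Proposition \ref{prop-weak}.

For the upper bound in \eqref{eqmain}, let $\Lambda$ be a frame-spectrum with $B/A\le\kappa$ that misses $(2R+4d)U$, where $R>0$. Apply Proposition \ref{prop-obstr} with
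\[
r=s=2d,\qquad\delta=R,\qquad\theta=\tfrac14 .
\]
Then $t\ge\frac34-\frac3{4\pi}>\frac12$. Since $\gamma\le1$, we obtain $\log\kappa\ge2\pi\gamma R-Cd$. Hence
\[
G_\Omega(\kappa)\le4d+\frac{\log\kappa+Cd}{\pi\gamma}\le C\beta(d+\log\kappa).
\]

We turn to the lower bound. For $\kappa\ge3$, parts (2) and (3) of Proposition \ref{prop-exist} give
\[
G_\Omega(\kappa)\ge\frac{\log(\kappa-1)}{8\pi\gamma}\ge c\beta\log\kappa .
\]
For $\kappa\le3$ we have $\beta\log\kappa\le Cd$. So it remains to show that $G_\Omega(1)\ge cd$.

By the Minkowski--Hlawka theorem there is a lattice $\Gamma$ with $\Gamma\cap2\Omega=\{0\}$ and covolume at most $2^d|\Omega|$. The translates of $\Omega$ by $\Gamma$ are disjoint, so the dual lattice $\Gamma^*$ is a frame-spectrum of $\Omega$ with $A=B$. If $\Gamma^*$ meets every translate of $RU$, then $\Gamma^*+RU=\R^d$, and hence $R^d|U|\ge(2^d|\Omega|)^{-1}$. The Blaschke--Santal\'o inequality gives $|\Omega||U|\le(2\pi e/d)^d$. Therefore $R\ge d/(4\pi e)$, and $G_\Omega(1)\ge d/(4\pi e)$.
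\end{proof}

We close the section with the estimate for small $\kappa$ that was mentioned in the introduction. It extends Banaszczyk's bound \cite{Ban96} from lattices to frames, and uses the same position of the body.

\begin{prop}\label{prop-small}
$G_\Omega(\kappa)\le Cd\log(2d)\log(2\kappa)$ for all $\kappa\ge1$.
\end{prop}

\begin{proof}
Let $Z$ be a standard Gaussian vector in $\R^d$, and let $\|\cdot\|_*$ be the norm with unit ball $\Omega$. By the theorem of Figiel, Tomczak-Jaegermann and Pisier (see \cite[Chapters 2 and 3]{Pis89}), there is an invertible matrix $T$ with
\[
\mathbb E\|TZ\|_*\cdot\mathbb E\|(T^{-1})^{\mathsf T}Z\|\le Cd\log(2d).
\]
Normalize $T$ so that $\mathbb E\|TZ\|_*=10^{-4}$. Let $f_0$ be the square root of the density of $TZ$. Then $|\widehat{f_0}|^2$ is the density of $(4\pi)^{-1}(T^{-1})^{\mathsf T}Z$. Let $F\in\PW_\Omega$ be the Fourier transform of $f_0\mathbf 1_\Omega$, normalized so that $\|F\|_2=1$. By Markov's inequality, $\int_{LU}|F|^2\ge0.9$ for some $L\le Cd\log(2d)$.

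The function $g=\mathbf 1_{2LU}*|F|^2$ takes values in $[0,1]$ and is band-limited to $2\overline\Omega$. It satisfies $g\ge0.9$ on $LU$ and $g\le0.1$ outside $3LU$. For an integer $n\ge1$, the functions
\[
F_n(\xi)=F\Big(\frac\xi{2n+1}\Big),\qquad\widetilde F_n(\xi)=(Fg^n)\Big(\frac\xi{2n+1}\Big)
\]
belong to $\PW_\Omega$. If a frame-spectrum $\Lambda$ misses $3(2n+1)LU$, then
\[
0.9^{2n+1}A\|F_n\|_2^2\le A\|\widetilde F_n\|_2^2\le\sum_{\lambda\in\Lambda}|\widetilde F_n(\lambda)|^2\le0.1^{2n}B\|F_n\|_2^2 .
\]
So $B/A\ge0.9\cdot81^n$, and the proposition follows.
\end{proof}

\section{Extremality of the ellipsoids}
In this section we prove Theorem \ref{thm3}. By Theorem \ref{thm1}, the limit in question equals $1/(4\pi\gamma)$, and $\gamma\le1$ by \eqref{eqreal}. Lemma \ref{lem-basic}(3) and linear invariance give $\gamma=1$ for ellipsoids. It remains to show that $\gamma=1$ forces the parallelogram law. For $v,v'\in\R^d$ put
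\[
E(v,v')=\|v+v'\|^2-\|v\|^2-\|v'\|^2 .
\]
By the triangle inequality, $|E(v,v')|\le2\|v\|\|v'\|$.

\begin{lem}\label{lem-hyp}
If $\gamma=1$, then for all $p,p'\in\R^d$,
\begin{equation}\label{eqhyp}
\sqrt{1+\|p-p'\|^2}\le\|p\|+\|p'\|+\int q\big(\|tp+p'/t\|^2\big)\,d\omega(t).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem-basic}(1) and \eqref{eqreal}, every member of $\PP$ is at most
\[
\|y\|+\int q(\|x+ty\|^2)\,d\omega(t).
\]
This function is continuous, and it equals $q(\|x\|^2)$ on $\R^d$. So the upper semicontinuous regularization $u$ of $\sup\PP$ obeys the same bound, and belongs to $\PP$.

Since $\gamma=1$, there are $u_n\in\PP$ and $x_n\in\R^d$ with $u_n(x_n)\to1$. By \eqref{eqreal}, $x_n\to0$, and hence $u(0)=1$. For $\|v\|=1$, Lemma \ref{lem-basic}(2) shows that $u(\zeta v)-\Re\sqrt{1-\zeta^2}\le0$. This function is subharmonic in the slit plane and vanishes at $\zeta=0$, so it vanishes throughout the slit plane. In particular,
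\[
u(iy)=\sqrt{1+\|y\|^2},\qquad\forall\,y\in\R^d .
\]

Now consider, in the upper half-plane, the function
\[
V(\zeta)=u(\zeta p+p'/\zeta)-\|p\|\Im\zeta-\|p'\|\Im(-1/\zeta).
\]
It is subharmonic, and $V\le1$ because $u(x+iy)\le\|y\|+1$. Its upper limit at a real point $t\ne0$ is at most $q(\|tp+p'/t\|^2)$. So $V(i)$ is at most the integral in \eqref{eqhyp}. Since $V(i)=u(i(p-p'))-\|p\|-\|p'\|$, the lemma follows.
\end{proof}

\begin{lem}\label{lem-second}
If $\gamma=1$, then for all $v,v'\in\R^d$,
\[
E(v,-v')+\int E(tv,v'/t)\,d\omega(t)\le0 .
\]
\end{lem}

\begin{proof}
We may assume that $v,v'\ne0$. For $a\ge0$, the Poisson formula for the bounded harmonic function $\Re\sqrt{1-a^2\zeta^2}-a\Im\zeta$ gives
\[
\sqrt{1+a^2}=a+\int q(a^2t^2)\,d\omega(t)=a+\int q(a^2/t^2)\,d\omega(t).
\]
The second equality holds because $\omega$ is invariant under $t\mapsto1/t$. We subtract these identities, with $a=\epsilon\|v\|$ and $a=\epsilon\|v'\|$, from \eqref{eqhyp} with $p=\epsilon v$ and $p'=\epsilon v'$. As $\epsilon\to0$, the result reads
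\begin{equation}\label{eqexp}
\frac{\epsilon^2}2E(v,-v')+O(\epsilon^4)\le\int Q_\epsilon(t)\,d\omega(t),
\end{equation}
where
\[
Q_\epsilon(t)=\Big[q\big(\epsilon^2\|tv+v'/t\|^2\big)-q\big(\epsilon^2t^2\|v\|^2\big)\Big]+\Big[1-q\big(\epsilon^2\|v'\|^2/t^2\big)\Big].
\]
For each $t\ne0$ we have $\epsilon^{-2}Q_\epsilon(t)\to-\frac12E(tv,v'/t)$. It is enough to justify passing to the limit under the integral. By the symmetry $(t,v,v')\mapsto(1/t,v',v)$, we need only consider $|t|\ge1$.

In this range the second bracket is $O(\epsilon^2)$, and the two arguments of $q$ in the first bracket differ by $O(\epsilon^2)$, uniformly in $t$. Where $\epsilon|t|\|v\|\le\frac12$, it follows that $Q_\epsilon=O(\epsilon^2)$, and dominated convergence applies.

The remaining values of $t$ have $\omega$-measure $O(\epsilon)$. For them $Q_\epsilon=O(\epsilon^{3/2})$, unless $\big|1-\epsilon^2t^2\|v\|^2\big|\le\epsilon$. This last condition defines a set of $\omega$-measure $O(\epsilon^2)$. On that set $Q_\epsilon=O(\epsilon)$, because $q$ is H\"older continuous of order $\frac12$. So the remaining values of $t$ contribute $O(\epsilon^{5/2})$ to \eqref{eqexp}, and the lemma follows.
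\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm3}}]
Suppose that $\gamma=1$, and let
\[
\Delta(v,v')=E(v,v')+E(v,-v')=\|v+v'\|^2+\|v-v'\|^2-2\|v\|^2-2\|v'\|^2 .
\]
Adding the inequalities of Lemma \ref{lem-second} for $(v,v')$ and $(v,-v')$, we get
\[
J(v,v'):=\Delta(v,v')+\int\Delta(tv,v'/t)\,d\omega(t)\le0 .
\]

We claim that $J=0$. Fix $v,v'$ and put
\[
v_\vartheta=v\cos\vartheta+v'\sin\vartheta,\qquad v'_\vartheta=-v\sin\vartheta+v'\cos\vartheta .
\]
For real $a,b$, the mean of $\|av_\vartheta+bv'_\vartheta\|^2$ over $\vartheta\in[0,2\pi]$ is a fixed multiple of $a^2+b^2$. So $\Delta(av_\vartheta,bv'_\vartheta)$ has mean zero, and hence so does $J(v_\vartheta,v'_\vartheta)$. This function of $\vartheta$ is continuous and nonpositive, so it vanishes identically. Taking $\vartheta=0$ proves the claim.

Now let $\phi(\tau)=\Delta(e^\tau v,e^{-\tau}v')$, a bounded continuous function on $\R$. After the substitution $|t|=e^\sigma$, the identities $J(e^\tau v,e^{-\tau}v')=0$ become
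\[
\phi+\phi*P=0,\qquad P(\sigma)=\frac1{\pi\cosh\sigma}.
\]
Since $\widehat P>0$, Wiener's lemma shows that $\delta_0+P$ is invertible in the convolution algebra $\C\delta_0+L^1(\R)$. Hence $\phi=0$, and in particular $\Delta(v,v')=0$.

Thus $\|\cdot\|$ satisfies the parallelogram law. By the Jordan--von Neumann theorem it comes from an inner product, and so $\Omega$ is an ellipsoid.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban96} W. Banaszczyk, Inequalities for convex bodies and polar reciprocal lattices in $\R^n$ II: Application of $K$-convexity, \textit{Discrete Comput. Geom.} 16 (1996), 305--311.

\bibitem{Bou83} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, \textit{Ark. Mat.} 21 (1983), 163--168.

\bibitem{Bur81} D. L. Burkholder, A geometrical characterization of Banach spaces in which martingale difference sequences are unconditional, \textit{Ann. Probab.} 9 (1981), 997--1011.

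\bibitem{Bur83} D. L. Burkholder, A geometric condition that implies the existence of certain singular integrals of Banach-space-valued functions, in: \textit{Conference on Harmonic Analysis in Honor of Antoni Zygmund}, Wadsworth, 1983, 270--286.

\bibitem{DS52} R. J. Duffin and A. C. Schaeffer, A class of nonharmonic Fourier series, \textit{Trans. Amer. Math. Soc.} 72 (1952), 341--366.

\bibitem{Fuc64} W. H. J. Fuchs, On the eigenvalues of an integral equation arising in the theory of band-limited signals, \textit{J. Math. Anal. Appl.} 9 (1964), 317--330.

\bibitem{Gam78} T. W. Gamelin, \textit{Uniform Algebras and Jensen Measures}, Cambridge University Press, 1978.

\bibitem{Hor90} L. H\"ormander, \textit{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{HNVW16} T. Hyt\"onen, J. van Neerven, M. Veraar and L. Weis, \textit{Analysis in Banach Spaces, Volume I}, Springer, 2016.

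\bibitem{IK06} A. Iosevich and M. N. Kolountzakis, A Weyl type formula for Fourier spectra and frames, \textit{Proc. Amer. Math. Soc.} 134 (2006), 3267--3274.

\bibitem{IP00} A. Iosevich and S. Pedersen, How large are the spectral gaps?, \textit{Pacific J. Math.} 192 (2000), 307--314.

\bibitem{Lan67} H. J. Landau, Necessary density conditions for sampling and interpolation of certain entire functions, \textit{Acta Math.} 117 (1967), 37--52.

\bibitem{Lev89} B. Ya. Levin, Majorants in classes of subharmonic functions, \textit{Teor. Funktsii Funktsional. Anal. i Prilozhen.} 51 (1989), 3--17.

\bibitem{Lu25} Z.-Y. Lu, Frame bound, spectral gap and Plus space, arXiv:2505.22136.

\bibitem{Naz12} F. Nazarov, The H\"ormander proof of the Bourgain--Milman theorem, in: \textit{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 2050, Springer, 2012, 335--343.

\bibitem{OY21} A. Os\k{e}kowski and I. Yaroslavtsev, The Hilbert transform and orthogonal martingales in Banach spaces, \textit{Int. Math. Res. Not.} (2021), 11670--11730.

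\bibitem{Pis89} G. Pisier, \textit{The Volume of Convex Bodies and Banach Space Geometry}, Cambridge University Press, 1989.

\bibitem{Pol91} E. A. Poletsky, Plurisubharmonic functions as solutions of variational problems, \textit{Proc. Sympos. Pure Math.} 52, Part 1 (1991), 163--171.

\bibitem{Qiu12} Y. Qiu, On the UMD constants for a class of iterated $L_p(L_q)$ spaces, \textit{J. Funct. Anal.} 263 (2012), 2409--2429.

\bibitem{Sle64} D. Slepian, Prolate spheroidal wave functions, Fourier analysis and uncertainty IV, \textit{Bell System Tech. J.} 43 (1964), 3009--3057.

\end{thebibliography}

\end{document}
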